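# A short energy proof of fast soliton splitting on star graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adami, Cacciapuoti, Finco and Noja proved that a cubic NLS soliton hitting the vertex of a star graph with large speed $v$ splits according to the linear scattering matrix, for times of order $\ln v$. We prove their theorem with one explicit approximate solution and one $L^2$ estimate of the error. The proof uses no propagator formulas, no dispersive or Strichartz estimates, and no integrability. It treats all vertex conditions at once, allows bound states, and doubles the exponent in the error bound. The new exponent is optimal.

## 1. Introduction

### 1.1 Setting

A function on the star graph with $n$ edges is a map $f:\mathbb R_+\to\mathbb C^n$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R_+;\mathbb C^n)$, and $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\mathbb C^n$.

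Every self-adjoint Laplacian on the graph has the form [10]
$$
Hf=-f'',\qquad D(H)=\{f\in H^2:\ f(0)\in V,\ \ Pf'(0)=\Lambda f(0)\}. \tag{1}
$$
Here $V\subset\mathbb C^n$ is a subspace, $P$ is the orthogonal projection onto $V$, and $\Lambda$ is a Hermitian operator on $V$.

Let $\phi(y)=\sqrt2\operatorname{sech}y$, $v\ge1$ and $k=v/2$. Fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We study
$$
i\partial_t\Psi_t=H\Psi_t-N(\Psi_t),\qquad \Psi_0(x)=\chi(x)e^{-ikx}\phi(x-x_0)\,\mathbf e_1, \tag{2}
$$
where $N(f)_j=|f_j|^2f_j$. This problem has a unique global solution, which lies in $C([0,\infty);D(H))\cap C^1([0,\infty);L^2)$. It conserves the mass $\|\Psi_t\|^2$ and the energy $\langle H\Psi_t,\Psi_t\rangle-\frac12\sum_j\int|(\Psi_t)_j|^4$. The appendix gives the short standard proof.

The *scattering vector* $s\in\mathbb C^n$ is defined by requiring that
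$$
E(x)=e^{-ikx}\mathbf e_1+e^{ikx}s
$$
satisfy the vertex conditions in (1). The unique solution is $s=-\mathbf e_1+2ik(ik-\Lambda)^{-1}P\mathbf e_1$. Since $\Lambda$ is Hermitian,
$$0=\operatorname{Im}\big(E'(0)\cdot\overline{E(0)}\big)=k(|s|^2-1),$$
so $|s|=1$.

The paper [1] takes $n=3$ and the following three couplings, with fixed $\tilde\alpha,\tilde\beta>0$. In each case $\Lambda\ge0$ and $s=(\tilde r,\tilde t,\tilde t)$. The matrix $\mathbb J$ has all entries equal to $1$.

| Coupling | $V$ | $\Lambda$ | $\tilde r$ | $\tilde t$ |
|---|---|---|---|---|
| Kirchhoff | $\mathbb C(1,1,1)$ | $0$ | $-\frac13$ | $\frac23$ |
| $\delta$, strength $\tilde\alpha v$ | $\mathbb C(1,1,1)$ | $\tilde\alpha v/3$ | $-\frac{1+2i\tilde\alpha}{3+2i\tilde\alpha}$ | $\frac{2}{3+2i\tilde\alpha}$ |
| $\delta'$, strength $\tilde\beta/v$ | $\mathbb C^3$ | $(v/\tilde\beta)\mathbb J$ | $\frac{\tilde\beta+2i}{\tilde\beta+6i}$ | $\frac{-4i}{\tilde\beta+6i}$ |

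### 1.2 Previous results

Fix $0<\delta<1$, let $x_0\ge v^{1-\delta}$, and put $t_2=x_0/v+v^{-\delta}$. For $j=1,2,3$, let $g_j$ solve $ig_t+g_{xx}+|g|^2g=0$ on the line with
$$
g_j(t_2,x)=s_j\,e^{i(kx-k^2t_2+t_2)}\phi(x+x_0-vt_2).
$$
Place $g_j$ on the line formed by edges $j$ and $j+1$ (mod 3):
$$
\Phi^j_t(x)=g_j(t,x)\,\mathbf e_j+g_j(t,-x)\,\mathbf e_{j+1},\qquad x\ge0 .
$$

**Theorem A** (Adami, Cacciapuoti, Finco, Noja [1, Theorems 1.1 and 4.3]). *For each of the three couplings there are $\tau_*,T_*>0$ such that, for $0<T<T_*$,*
$$
\|\Psi_t-\Phi^1_t-\Phi^2_t-\Phi^3_t\|\le C\,v^{-(T_*-T)/\tau_*},\qquad t_2<t<t_2+T\ln v,
$$
*with $C$ independent of $t$ and $v$.*

This is the statement of Theorem 1.1 of [1], and the one proved there. Its restatement as Theorem 4.3 in the arXiv version misprints $v^{-\delta}$ as $v^{1-\delta}$ in the time interval, and refers for $\Phi^j_t$ to the formulas for their initial data.

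The proof in [1] gives $T_*/\tau_*=\delta/2$. It follows the method of Holmer, Marzuola and Zworski [2] for a repulsive $\delta$ potential on the line. It computes the three propagators and derives Strichartz estimates from them. It then makes separate perturbative arguments before, during and after the collision. The last of these imports a localization estimate from [2] that rests on the higher conservation laws of the cubic NLS.

On the line, Datchev and Holmer [3] refined this method by adding cubic correction terms. They obtained errors $O(v^{-1+\varepsilon})$ for a repulsive $\delta$ potential, and $O(v^{-5/6+\varepsilon})$ for an attractive one of strength comparable to $v$. Later work treats fast solitons in other potentials on the line [5] and slow solitons on graphs [6]. I know of no proof of Theorem A other than the original one, which is also outlined in the survey [4].

### 1.3 What is new

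We measure time from the collision time $t_c=x_0/v$ and remove the fast phase:
$$
u(t)=\theta(t)\,\Psi_{t_c+t},\qquad \theta(t)=e^{i(k^2(t_c+t)-t_c)},\qquad t\ge -t_c .
$$
Let $p(t,y)=e^{it}\phi(y)$ be the soliton at rest. Define $w:\mathbb R\times\mathbb R\to\mathbb C^n$, continuous in time, by
$$
w=p\,s\quad(t\le0),\qquad iw_t+w_{yy}+N(w)=0\quad(t>0).
$$
Thus, for $t\ge0$, the component $w_j$ is the NLS evolution of $s_j\phi$ on the line. Set
$$
B=B^-+B^+,\qquad B^-=e^{-ikx}p(t,x+vt)\,\mathbf e_1,\qquad B^+=e^{ikx}w(t,x-vt).
$$

**Theorem 1.** *Let $n\ge1$ and $\lambda\ge0$. There are $C,\gamma>0$, depending only on $n,\lambda,\chi$, with the following property. For all $v\ge1$, all $x_0\ge2\ln v$, and every operator (1) with $\Lambda\ge-\lambda v$,*
$$
\|u(t)-B(t)\|\le \frac Cv\,e^{\gamma\max(t,0)}\qquad\text{for all }t\ge-t_c .
$$

**Corollary 2.** *In the setting of Theorem A,*
$$
\|\Psi_t-\Phi^1_t-\Phi^2_t-\Phi^3_t\|\le C_\delta\,v^{-\delta}e^{\gamma(t-t_2)}\qquad\text{for all }t\ge t_2,
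$$
*uniformly in $x_0,\tilde\alpha,\tilde\beta$. Hence Theorem A holds with $\tau_*=1/\gamma$ and $T_*=\delta/\gamma$. The ratio $T_*/\tau_*=\delta$ cannot be increased.*

Theorem 1 covers general vertex conditions and Hamiltonians with eigenvalues, both left open in [1, §6]. As in [1], the estimates are useful only up to times of order $\ln v$ after the collision. I make no attempt to optimize $\gamma$.

The main contribution is the proof, which rests on two observations.

1. An explicit corrector of size $O(1/v)$ makes $B$ satisfy the vertex conditions exactly. The resulting residual is essentially of size $O(1)$ for a time $O(1/v)$.
2. Gronwall's inequality in $L^2$ needs an $L^\infty$ bound on $u$ independent of $v$. Used directly, energy conservation gives only $O(v^{1/2})$. Expanded around the approximate solution, it gives $O(1)$ whenever the $L^2$ error is at most $v^{-1/2}$.

Since $v^{-1}\ll v^{-1/2}$, the argument closes.

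The general tools are classical. Justifying an ansatz by its residual is standard in modulation theory [7]. Exponential bounds on weighted norms of the envelope are used to reach logarithmic times in [8]. Expanding a combination of energy and mass is the familiar device of orbital stability [9]. Energy conservation also appears in [3], where it controls a bound-state component within the Strichartz argument.

## 2. Preliminaries

Constants $C$ depend only on $n,\lambda,\chi$, and $\langle y\rangle=(1+y^2)^{1/2}$. We use the elementary inequalities
$$
\|f\|_\infty^2\le2\|f\|\,\|f'\|,\qquad |N(f)-N(g)|\le2(|f|^2+|g|^2)\,|f-g|. \tag{3}
$$
Define the differential expressions
$$
\mathcal L=\partial_x^2+k^2,\qquad R(f)=if_t+\mathcal Lf+N(f).
$$
Then (2) becomes $R(u)=0$, with $u(t)\in D(H)$ and $u(-t_c)=\chi B^-(-t_c)$. Direct differentiation gives
$$
\mathcal L(e^{\pm ikx}f)=e^{\pm ikx}(f''\pm ivf'), \tag{4}
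$$
$$
(i\partial_t+\mathcal L)\big[e^{\pm ikx}f(t,x\mp vt)\big]=e^{\pm ikx}(if_t+f_{yy})(t,x\mp vt). \tag{5}
$$

For $f\in D(H)$ put
$$q(f)=\langle(H-k^2)f,f\rangle=-\langle\mathcal Lf,f\rangle.$$
Integration by parts and (3) give
$$
\langle Hf,f\rangle=\|f'\|^2+\Lambda f(0)\cdot\overline{f(0)}\ \ge\ \|f'\|^2-2\lambda v\|f\|\,\|f'\| .
$$
Therefore
$$
\|f'\|^2\le 2q(f)+Cv^2\|f\|^2,\qquad f\in D(H). \tag{6}
$$

We need only crude bounds on $w$. Let $z=w-ps$, so that $z=0$ for $t\le0$.

**Lemma 3.** *We have $\sup_t\|w(t)\|_{H^1(\mathbb R)}\le C$. There is an absolute constant $K_0\ge1$ such that, for $t>0$,*
$$
|w_y|+|w_{yy}|+|w_t|+|w_{ty}|+|z_t|\le C\,\frac{e^{K_0t}}{\langle y\rangle^{3}},\qquad |z|+|z_y|\le C\,\frac{t\,e^{K_0t}}{\langle y\rangle^{3}} .
$$

*Proof.* This is the usual persistence of regularity and decay (cf. [11, §3.3]). Let $\Sigma$ be the Banach algebra of functions on $\mathbb R$ with norm $\|f\|_\Sigma=\|f\|_{H^7}+\|y^7f\|_{L^2}$. We use two textbook interpolation facts:

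- this norm is equivalent to $\sum_{a+b\le7}\|y^a\partial_y^bf\|_{L^2}$;
- Moser's inequality $\||f|^2f\|_{H^7}\le C\|f\|_\infty^2\|f\|_{H^7}$ holds [11, Appendix A].

Together with $ye^{it\partial_y^2}=e^{it\partial_y^2}(y-2it\partial_y)$, they give, for $t\ge0$,
$$
\||f|^2f\|_\Sigma\le C\|f\|_\infty^2\|f\|_\Sigma,\qquad \|e^{it\partial_y^2}f\|_\Sigma\le C(1+t)^7\|f\|_\Sigma\le Ce^t\|f\|_\Sigma .
$$

Each $w_j$ exists locally in $\Sigma$ by contraction. Since $|s_j|\le1$, conservation of mass and energy on the line gives $\|\partial_yw_j\|_{L^2}^2\le C+C\|\partial_yw_j\|_{L^2}$. So $w_j$ is bounded in $H^1$, and hence in $L^\infty$. Duhamel's formula now yields
$$
e^{-t}\|w_j(t)\|_\Sigma\le C+C\int_0^te^{-t'}\|w_j(t')\|_\Sigma\,dt' .
$$
Thus $w_j$ is global and $\|w_j(t)\|_\Sigma\le Ce^{K_0t}$.

By Sobolev embedding, $|\partial_y^lw|\le Ce^{K_0t}\langle y\rangle^{-3}$ for $0\le l\le3$. The equation gives the same bound for $w_t$ and $w_{ty}$, hence also for $z_t$ and $z_{ty}$. Integrating these last two from $z(0)=0$ proves the second inequality. ∎

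## 3. The approximate solution

Let $K\ge K_0$ be a constant to be fixed in Section 4, and assume $v\ge2K$. **No constant $C$ in Lemmas 4 and 5 depends on $K$.** Put
$$
I=\{t\ge-t_c:\ e^{Kt}\le v^{1/3}\},\qquad m(t)=\frac{e^{Kt}}{1+v^2t^2}.
$$
Then $m\le e^{Kt}\le v$ on $I$. Since $e^{-v|t|/2}\le e^{Kt}$ and $e^{-v|t|/2}\le C(1+v^2t^2)^{-1}$, we also have
$$
e^{-v|t|}\le Cm(t)\qquad(t\in\mathbb R). \tag{7}
$$

We compare the boundary values of $B$ with those of $c(t)E$, where $c(t)=p(t,vt)=p(t,-vt)$. By direct computation,
$$
B(t,0)=c(t)E(0)+a(t),\qquad B_x(t,0)=c(t)E'(0)+k\,b(t),
$$
where
$$
a(t)=z(t,-vt),\qquad b(t)=ia(t)+\frac{h(t)}k,\qquad h(t)=p_y(t,vt)\,\mathbf e_1+w_y(t,-vt).
$$
We remove the mismatch by setting
$$
A=B-\Gamma,\qquad \Gamma(t,x)=(1-\chi(x))\big(a(t)\cos kx+b(t)\sin kx\big). \tag{8}
$$
At $x=0$, the function $A(t)$ has the same value and derivative as $c(t)E$. Hence $A(t)\in D(H)$. As an $L^2$-valued function of $t$, $A$ is continuous, and it is $C^1$ on each side of $t=0$.

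**Lemma 4.** *For $t\in I$ (with $t\ne0$ in the last inequality),*
$$
\|\Gamma\|\le \frac{Cm}v,\qquad \|A\|+\|A\|_\infty\le C,\qquad\|\mathcal LA\|\le Cv,\qquad \|R(A)\|\le Cm .
$$

*Proof.* **The corrector.** For $t>0$ we have $\dot a=(z_t-vz_y)(t,-vt)$, so Lemma 3 gives
$$
v|a|+|\dot a|\le Ce^{K_0t}\frac{1+vt}{\langle vt\rangle^{3}}\le Cm .
$$
For $t<0$ we have $a=0$. Also $|h|+|\dot h|/v\le Cm$ for all $t\neq0$. For the term $w_y$ with $t>0$, this follows from Lemma 3. In the other cases it follows from (7) and $|\phi'(y)|+|\phi''(y)|\le Ce^{-|y|}$. Consequently
$$
v(|a|+|b|)+|\dot a|+|\dot b|\le Cm .
$$
Since $\mathcal L$ annihilates $\cos kx$ and $\sin kx$,
$$
\mathcal L\Gamma=-\chi''(a\cos kx+b\sin kx)-v\chi'(b\cos kx-a\sin kx).
$$
As $\Gamma$ is supported in $[0,2]$, we conclude that
$$
\|\Gamma\|+\|\Gamma\|_\infty\le Cm/v,\qquad\|\Gamma_t\|+\|\mathcal L\Gamma\|\le Cm. \tag{9}
$$

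**The size of $A$.** Lemma 3 and (4) give $\|B\|+\|B\|_\infty\le C$ and $\|\mathcal LB\|\le C(v+e^{Kt})$. Together with (9) and $m\le e^{Kt}\le v$, this proves the bounds on $A$ and $\mathcal LA$.

**The residual.** By (5) and $ip_t+p_{yy}=-\phi^2p$,
$$
R(B)=\begin{cases}\big[N(B)-N(B^+)\big]-N(B^-),&t>0,\\[2pt] \big[N(B)-N(B^-)\big]-\phi(x-vt)^2B^+,&t<0.\end{cases}
$$
By (3), $|R(B)|\le C|B^-|$ in the first case and $|R(B)|\le C|B^+|$ in the second. In both cases $|R(B)|\le C\phi(x+v|t|)$, so (7) gives $\|R(B)\|\le Ce^{-v|t|}\le Cm$. Finally,
$$
R(A)=R(B)-i\Gamma_t-\mathcal L\Gamma+\big[N(A)-N(B)\big],
$$
and the last three terms have norm at most $Cm$ by (3) and (9). ∎

## 4. Proof of Theorem 1

Let $\xi=u-A$. Then $\xi(t)\in D(H)$.

**Lemma 5.** *If $t\in I$ and $\|\xi(t)\|\le v^{-1/2}$, then $\|u(t)\|_\infty\le C$.*

*Proof.* The quantities $\|u\|\le C$ and $q(u)-\frac12\sum_j\int|u_j|^4$ are conserved. At the initial time, (4) gives $q(u)\le\|\mathcal Lu\|\,\|u\|\le Cv$. So at all times
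$$
q(u)\le Cv+\tfrac12\|u\|^2\|u\|_\infty^2\le Cv+C\|u'\| .
$$
Inserting this into (6) gives $\|u'\|^2\le Cv^2+C\|u'\|$. Hence $\|u'\|\le Cv$, and therefore $q(u)\le Cv$.

Now expand $q(u-A)$, using the symmetry of $H$ and Lemma 4:
$$
q(\xi)=q(u)+\operatorname{Re}\langle\mathcal LA,\,2u-A\rangle\le Cv .
$$
By (6) and the hypothesis,
$$\|\xi'\|^2\le Cv+Cv^2\|\xi\|^2\le Cv.$$
Thus $\|\xi\|_\infty^2\le2\|\xi\|\,\|\xi'\|\le C$. Since $\|A\|_\infty\le C$, the lemma follows. ∎

*Proof of Theorem 1.* At the initial time $t=-t_c$ we have $\xi=(\chi-1)B^--B^++\Gamma$. The first two terms have norm at most $Ce^{-x_0}$. Since $x_0=vt_c\ge2\ln v$ and $v\ge2K$,
$$e^{-x_0}=e^{-x_0/2}e^{-vt_c/2}\le v^{-1}e^{-Kt_c}.$$
With the bound on $\Gamma$ from Lemma 4, this gives
$$
\|\xi(-t_c)\|\le Cv^{-1}e^{-Kt_c}. \tag{10}
$$

The error satisfies
$$
i\xi_t=(H-k^2)\xi-\big[N(u)-N(A)\big]-R(A).
$$
Pair this equation with $\xi$ and take imaginary parts. The self-adjoint term drops out. As long as $t\in I$ and $\|\xi\|\le v^{-1/2}$, Lemmas 4 and 5 and (3) give, for almost every $t$,
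$$
\frac d{dt}\|\xi\|\le C_1\|\xi\|+Cm(t).
$$
The constant $C_1$ does not depend on $K$, so we may now fix $K=\max(K_0,C_1)$. Multiplying by $e^{-Kt}$, integrating and using (10), we obtain
$$
e^{-Kt}\|\xi(t)\|\le\frac Cv+C\int_{\mathbb R}\frac{dt'}{1+v^2t'^2}\le\frac{C_2}v. \tag{11}
$$

On $I$, (11) implies $\|\xi\|\le C_2v^{-2/3}$, which is strictly less than $v^{-1/2}$ when $v>C_2^6$. For such $v$, continuity shows that (11) holds on all of $I$. Since $\|\Gamma\|\le Cv^{-1}e^{Kt}$, we get
$$\|u(t)-B(t)\|\le Cv^{-1}e^{Kt}\qquad(t\in I).$$

The remaining cases are $v\le\max(2K,C_2^6)$ and $e^{Kt}>v^{1/3}$. In both, the trivial bound $\|u-B\|\le\|u\|+\|B\|\le C$ already implies $\|u-B\|\le Cv^{-1}e^{3K\max(t,0)}$. This proves the theorem with $\gamma=3K$. ∎

## 5. Proof of Corollary 2

For bounded $v$, the estimate follows from conservation of mass. We may therefore assume $v^{1-\delta}\ge2\ln v$, so that Theorem 1 applies with $\lambda=0$.

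Put $\varepsilon=v^{-\delta}=t_2-t_c$. For $t\ge\varepsilon$,
$$
\theta(t)\,g_j(t_c+t,x)=e^{ikx}e^{i\varepsilon}w_j(t-\varepsilon,x-vt).
$$
Indeed, the two sides agree at $t=\varepsilon$, and by (5) they solve the same NLS on the line. It follows that
$$
\Big\|B(t)-\theta(t)\sum_j\Phi^j_{t_c+t}\Big\|\le\|B^-(t)\|+\|w(t)-e^{i\varepsilon}w(t-\varepsilon)\|_{L^2(\mathbb R)}+\|w(t-\varepsilon)\|_{L^2(-\infty,-vt)} . \tag{12}
$$
We bound the three terms using Lemma 3 and $vt\ge v^{1-\delta}\ge2\ln v$.

- The first is at most $Ce^{-vt}\le C/v$.
- The second is at most $C\varepsilon e^{K_0t}$, by the bound on $w_t$ and $|e^{i\varepsilon}-1|\le\varepsilon$.
- In the third, write $w=ps+z$. It is at most $Ce^{-vt}+Cte^{K_0t}\langle vt\rangle^{-1}\le Cv^{-1}e^{K_0t}$.

Adding the estimate of Theorem 1, and using $v^{-1}\le\varepsilon\le1$, we get
$$
\Big\|\Psi_{t_c+t}-\sum_j\Phi^j_{t_c+t}\Big\|\le Cv^{-\delta}e^{\gamma(t-\varepsilon)},\qquad t\ge\varepsilon .
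$$
This is the stated estimate. When $t-\varepsilon<T\ln v$, its right side is at most
$$Cv^{-\delta+\gamma T}=Cv^{-(T_*-T)/\tau_*},\qquad \tau_*=1/\gamma,\quad T_*=\delta/\gamma.$$
This proves Theorem A.

For optimality, fix the coupling, so that $s$ and $w$ do not depend on $v$, and take $t=\varepsilon$. The error in Theorem 1 and the first and third terms of (12) are then $O(1/v)$. Also $w(\varepsilon)-e^{i\varepsilon}w(0)=z(\varepsilon)$. Therefore, as $v\to\infty$,
$$
\Big\|\Psi_{t_2}-\sum_j\Phi^j_{t_2}\Big\|=\|z(\varepsilon)\|_{L^2(-v\varepsilon,\infty)}+O(v^{-1})=v^{-\delta}\big(\|z_t(0^+)\|_{L^2(\mathbb R)}+o(1)\big).
$$
The equations for $w$ and $p$ give $\partial_tz_j(0^+)=i(|s_j|^2-1)s_j\phi^3$. This is nonzero for $j=2$, because $0<|\tilde t|<1$. Letting $t\downarrow t_2$ in Theorem A therefore forces $(T_*-T)/\tau_*\le\delta$ for every $T\in(0,T_*)$. Hence $T_*/\tau_*\le\delta$. ∎

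## Appendix. Existence and conservation laws

We use the following standard fact [12, §4.3]. Let $H$ be self-adjoint on a Hilbert space $X$, let $F:X\to X$ be globally Lipschitz, and let $\Psi_0\in D(H)$. Then $i\dot\Psi=H\Psi-F(\Psi)$ has a solution in $C([0,\infty);D(H))\cap C^1([0,\infty);X)$ with initial value $\Psi_0$.

Apply this with $F(f)_j=\min(|f_j|^2,M)f_j$. Pairing the equation with $\Psi$ and with $\dot\Psi$ shows that $\|\Psi\|$ is conserved, and so is
$$
\langle H\Psi,\Psi\rangle-\sum_j\int G_M(|\Psi_j|^2)\,dx,\qquad G_M(\rho)=\int_0^\rho\min(\rho',M)\,d\rho'.
$$
Since $0\le G_M(\rho)\le\rho^2/2$, (3) gives
$$\langle H\Psi,\Psi\rangle\le\langle H\Psi_0,\Psi_0\rangle+\|\Psi_0\|^3\|\Psi'\|.$$
By (6) and (3), $\|\Psi'\|$ and $\|\Psi\|_\infty$ are bounded independently of $t$ and $M$. For large $M$ the truncation is therefore inactive, so $\Psi$ solves (2) and conserves mass and energy.

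Two solutions of the Duhamel form of (2) that are continuous in $H^1$ coincide, by (3) and Gronwall's inequality in $L^2$. In particular, $\Psi$ is the solution considered in [1].

## References

1. R. Adami, C. Cacciapuoti, D. Finco, D. Noja, *Fast solitons on star graphs*, Rev. Math. Phys. 23 (2011), 409–451; arXiv:1004.2455.
2. J. Holmer, J. Marzuola, M. Zworski, *Fast soliton scattering by delta impurities*, Comm. Math. Phys. 274 (2007), 187–216.
3. K. Datchev, J. Holmer, *Fast soliton scattering by attractive delta impurities*, Comm. Partial Differential Equations 34 (2009); arXiv:0804.0395.
4. D. Noja, *Nonlinear Schrödinger equation on graphs: recent results and open problems*, Phil. Trans. R. Soc. A 372 (2014); arXiv:1304.1182.
5. C. C. Hogan, J. Murphy, *Transmission of fast solitons for the NLS with an external potential*, arXiv:2310.06769.
6. M. Caliaro, D. Noja, *Confinement and orbital stability of solitons of the NLS equation on metric graphs*, arXiv:2603.09775.
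7. P. Kirrmann, G. Schneider, A. Mielke, *The validity of modulation equations for extended systems with cubic nonlinearities*, Proc. Roy. Soc. Edinburgh Sect. A 122 (1992), 85–91.
8. R. Carles, C. Fermanian Kammerer, *Nonlinear coherent states and Ehrenfest time for Schrödinger equation*, Comm. Math. Phys. 301 (2011); arXiv:0912.1939.
9. M. I. Weinstein, *Lyapunov stability of ground states of nonlinear dispersive evolution equations*, Comm. Pure Appl. Math. 39 (1986), 51–67.
10. P. Kuchment, *Quantum graphs I. Some basic structures*, Waves Random Media 14 (2004), S107–S128.
11. T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, Amer. Math. Soc., 2006.
12. T. Cazenave, A. Haraux, *An Introduction to Semilinear Evolution Equations*, Oxford University Press, 1998.
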